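\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{parskip}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}\DeclareMathOperator{\Pol}{Pol}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Mor}{Mor}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sch}{sch}\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\hgt}{ht}
\newcommand{\fin}{\mathrm{fin}}\newcommand{\ext}{\mathrm{ext}}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}\newcommand{\bb}{\mathfrak b}\newcommand{\n}{\mathfrak n}
\newcommand{\G}{\mathbb G}\newcommand{\K}{\mathbb K}\newcommand{\T}{\mathbb T}\newcommand{\FF}{\mathbb F}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}\newcommand{\HH}{\mathcal H}\newcommand{\MM}{\mathcal M}
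\newcommand{\PP}{\mathcal P}\newcommand{\RR}{\mathcal R}\newcommand{\SSS}{\mathcal S}\newcommand{\SU}{\mathrm{SU}}

\newtheorem{Theorem}{Theorem}[section]\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}\newtheorem{Def}[Theorem]{Definition}\newtheorem{Rem}[Theorem]{Remark}

\begin{document}

\title{Quantum homogeneous spaces of maximal rank as quotients of deformed quantized universal enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $\G$ be a simply connected semi-simple compact Lie group and $0<q<1$. De Commer and Neshveyev realized the standard quantum flag manifolds of $\G_q$ as quotients of the locally finite parts of algebras $U_q(\g;\eps)$ with parameters $\eps_r\in\{0,1\}$. We allow all real parameters and find the exact range of this construction. A quantum homogeneous space arises from it if and only if it has the fusion rules of the (possibly projective) representations of a connected subgroup of maximal rank. We also determine all unitarizable highest weight modules of $U_q(\g;\eps)$, and decide when two of them give the same space. In particular, we classify the quantizations of all flag manifolds in every Lie type. Such a classification was known in type $A$.
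\end{abstract}

\emph{Keywords}: quantum flag manifolds, ergodic actions, module categories, unitary highest weight modules

\emph{Mathematics subject classification}: 17B37; 20G42; 46L67

\section*{Introduction}

Let $\G_q$, $0<q<1$, be the Drinfeld--Jimbo deformation of a simply connected semi-simple compact Lie group $\G$. Inserting a real parameter $\eps_r$ into each of the relations for $[E_r,F_r]$ turns $U_q(\g)$ into a $^*$-algebra $U_q(\g;\eps)$ which still carries an adjoint action of $U_q(\g)$ \cite{DeC1}. De Commer and Neshveyev \cite{DCN} proved that for $\eps_r\in\{0,1\}$ this algebra maps equivariantly onto an extension of a standard quantum flag manifold $\Pol(\G_q/\K_{\SSS,q})$, and that its locally finite part maps onto $\Pol(\G_q/\K_{\SSS,q})$ itself. They left open the case of non-standard quantizations, of which the Podle\'s spheres \cite{Pod} are the first examples.

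Several further cases have been treated since. De Commer and Matassa \cite{DCMa} used universal $K$-matrices to obtain a similar description of quantum symmetric spaces, with possible exceptions in type $E$. De Commer \cite{DeC2} computed the von Neumann algebras of the homogeneous quotients. The unitarizable highest weight modules of $U_q(\g;\eps)$ were found in \cite{DeC1} for $\eps_r\in\{0,1\}$ and for certain signs of Hermitian type, and by De Commer and Moore \cite{DCMo} in type $A$. The closest work is that of Hoshino \cite{Ho}. He calls an ergodic action of $\G_q$ of flag manifold type if its module category has the classical fusion rules. From deformed enveloping algebras he constructs a family of module categories with these fusion rules in every Lie type, and decides which of them are unitarizable. For $\G=\SU(n)$ he proves that there are no others, using generators and relations for the representation category.

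We show that the theorem of \cite{DCN} holds for \emph{every} quantum homogeneous space with the fusion rules of a closed connected subgroup of maximal rank, in every Lie type. The subgroup need not be a Levi subgroup, and its representations may be projective. Conversely, no other quantum homogeneous space is such a quotient. We determine exactly which $\eps$ occur, thereby solving the unitarizability problem of \cite{DeC1}, and which of them give isomorphic spaces. This is Theorem~\ref{main}. For instance, the quantizations of the full flag manifold are parametrized by the labelings of the Dynkin diagram by numbers in $[-1,0]$ in which no two adjacent labels are both nonzero, while the sphere $G_2/\SU(3)$ has no quantization at all.

The main difficulty is that an abstract quantum homogeneous space comes with no preferred representation and no embedding into $\Pol(\G_q)$. We use a growth argument on its fusion graph to construct a minimal projection in its C$^*$-algebra. In the corresponding representation the action of $U_q(\g)$ turns out to be inner, and the $\eps_r$ appear as the scalars by which the implementing operators fail to satisfy the usual relations.

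Several tools are borrowed. Our character formula is proved by the methods of Jantzen \cite{Ja} and Kac--Kazhdan \cite{KK}; for related categories of $U_q(\g)$-modules see Mudrov \cite{Mu}. Crossing walls with signature characters is Vogan's technique \cite{Vo}. Limits along the modules $V_{n\rho}$ are familiar from work on Poisson boundaries \cite{To} and subproduct systems \cite{BGN}, and the use of a minimal projection to implement a derivation goes back to \cite{BR}.

We do not treat disconnected subgroups or subgroups of smaller rank, and we describe the kernel of the quotient map without giving generators for it. One might hope to assume only that the multiplicities of the action are classical, rather than its fusion rules. Remark~\ref{sharp} shows that the theorem then fails.

In the \emph{first section} we collect what we need on the algebras $U_q(\g;\eps)$ and on quantum homogeneous spaces. The \emph{second section} contains the statement and the proof of the main result.

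\section{Preliminaries}

Our conventions are those of \cite{DCN}. Let $\g$ be the complexified Lie algebra of $\G$, $l$ its rank, $\T\subseteq\G$ a maximal torus and $W$ the Weyl group. We write $R\supseteq R^+$ for the roots and the positive roots, $\alpha_r$ and $\omega_r$ ($r\in I$) for the simple roots and the fundamental weights, and $\rho=\sum_r\omega_r$. The root and weight lattices and their positive cones are $Q\supseteq Q^+$ and $P\supseteq P^+$, and $\lambda\le\mu$ means $\mu-\lambda\in Q^+$. We put $q_\alpha=q^{(\alpha,\alpha)/2}$ and $q_r=q_{\alpha_r}$. Finally, $D=\prod_{\alpha\in R^+}(1-e^{-\alpha})$ and $\PP$ is Kostant's partition function, so $D^{-1}=\sum_\gamma\PP(\gamma)e^{-\gamma}$.

\subsection{Deformed quantized universal enveloping algebras}

\begin{Def}
For $\eps\in\R^I$, let $U^\eps=U_q(\g;\eps)$ be the unital $^*$-algebra generated by $E_r$, $F_r=E_r^*$ ($r\in I$) and self-adjoint $L_\omega$ ($\omega\in P$), subject to the quantum Serre relations, to $L_0=1$, $L_\omega L_\chi=L_{\omega+\chi}$, and to
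\[
L_\omega E_rL_{-\omega}=q^{(\omega,\alpha_r)/2}E_r,\qquad [E_r,F_s]=\delta_{rs}\frac{\eps_rL_{\alpha_r}^2-L_{\alpha_r}^{-2}}{q_r-q_r^{-1}}.
\]
For $\gamma=\sum n_r\alpha_r\in Q^+$ put $t_\gamma=\prod_r(q_r^2\eps_r)^{n_r}$, with $0^0=1$.
\end{Def}

When all $\eps_r=1$ we get the Hopf $^*$-algebra $U=U_q(\g)$, with $\Delta(L_\omega)=L_\omega\otimes L_\omega$ and $\Delta(E_r)=E_r\otimes L_{\alpha_r}+L_{\alpha_r}^{-1}\otimes E_r$. The same formulas define a $^*$-homomorphism $\Delta\colon U^\eps\to U^\eps\otimes U$.

A vector has weight $\lambda\in\h_\R^*$ if $L_\omega$ acts on it by $q^{(\omega,\lambda)/2}$. All $U^\eps$-modules will be direct sums of finite-dimensional weight spaces. The letters $V,V'$ are reserved for type $I$ representations of $U$, that is, finite-dimensional $^*$-representations with weights in $P$. We write $\bar V$ for the conjugate of $V$ and $d_V=\Tr_V(L_{4\rho})$ for its quantum dimension. For $\nu\in P^+$, $V_\nu$ is the irreducible representation of highest weight $\nu$, with unit highest weight vector $h_\nu$. If $H$ is a $U^\eps$-module, so is $H\otimes V$.

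The formulas $a\lhd L_\omega=L_{-\omega}aL_\omega$ and
\begin{equation}\label{ad}
a\lhd E_r=-q_rE_raL_{\alpha_r}+L_{\alpha_r}aE_r,\qquad a\lhd F_r=-q_r^{-1}F_raL_{\alpha_r}+L_{\alpha_r}aF_r
\end{equation}
make $U^\eps$, and $\End(H)$ for any $U^\eps$-module $H$, into right $U$-module algebras. They are equivalent to
\begin{equation}\label{cov}
ax=x_{(1)}(a\lhd x_{(2)}),\qquad x\in U^\eps.
\end{equation}
In particular, the invariant elements are those commuting with $U^\eps$. The subscript $\fin$ denotes the subalgebra of locally finite elements. We have
\begin{equation}\label{gen}
\begin{split}
L_{-4\omega_r}\lhd E_r&=(q_r^{-1}-q_r)E_rL_{\alpha_r-4\omega_r},\\
L_{-4\omega_r}\lhd F_r&=(q_r-q_r^{-1})F_rL_{\alpha_r-4\omega_r}.
\end{split}
\end{equation}

The algebra $U^\eps$ has the usual triangular decomposition \cite[Proposition 1.2]{DeC1}. Thus for $\lambda\in\h_\R^*$ there is a Verma module $M_\lambda=M^\eps_\lambda$, with highest weight vector $v_\lambda$ and a unique invariant Hermitian form with $\langle v_\lambda,v_\lambda\rangle=1$. Its quotient by the radical is the simple module $H_\lambda=H^\eps_\lambda$, which is called \emph{unitarizable} if the form on it is positive definite.

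The next proposition collects Proposition 3.2, Lemma 2.5 and Propositions 2.3 and 2.6 of \cite{DeC1}. They are stated there for simple $\g$, and pass to tensor products.

\begin{Prop}\label{known}
\begin{enumerate}
\item[{\rm 1)}] The $U$-module $U^\eps_\fin$ is generated by the $L_{-4\omega}$, $\omega\in P^+$. Together with their inverses, $U^\eps_\fin$ generates the same algebra as the elements $L_{4\omega}$, $L_{\alpha_r}E_r$, $L_{\alpha_r}F_r$, where $\omega\in P$ and $r\in I$.
\item[{\rm 2)}] The Harish-Chandra projection is injective on the center of $U^\eps$. The center is spanned by elements $Z_\omega$, $\omega\in P^+$, with projections $\sum_{w\in W}t_{\omega-w\omega}L_{-4w\omega}$.
\item[{\rm 3)}] For $\eps=0$ the form on $M_0$ is positive definite.
\end{enumerate}
\end{Prop}

Let $c\colon P\to\R^\times$ be a character and put $(c\eps)_r=c_{\alpha_r}\eps_r$. Choose a complex character $b$ with $b^4=c$. Then
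\[
\vartheta_c\colon U^{c\eps}\to U^\eps,\qquad E_r\mapsto b_{\alpha_r}E_r,\quad F_r\mapsto b_{\alpha_r}F_r,\quad L_\omega\mapsto b_\omega^{-1}L_\omega,
\]
is an equivariant algebra isomorphism. It multiplies $L_{-4\omega}$ and $Z_\omega$ by $c_\omega$, so it is $^*$-preserving on the locally finite part. For $b_\omega=q^{(\lambda,\omega)/2}$ it is a $^*$-isomorphism and identifies $M^\eps_\lambda$ with $M_0^{c\eps}$. We refer to this as \emph{rescaling}.

\subsection{Fusion rules of subgroups of maximal rank}\label{sfusion}

Let $\Sigma\subseteq R$ be a root subsystem, with Weyl group $W_\Sigma$ and $\Sigma^+=\Sigma\cap R^+$. Let $\xi\in\h_\R^*$ satisfy $(\xi,\alpha^\vee)\in\Z$ for $\alpha\in\Sigma$. For $w\in W_\Sigma$ and $\lambda\in P$ put
\begin{gather*}
w\cdot\lambda=w(\lambda+\xi)-\xi,\qquad \chi_\lambda=\sum_{w\in W_\Sigma}\sgn(w)e^{w\cdot\lambda},\\
\Lambda=\{\lambda\in P\mid(\lambda+\xi,\alpha^\vee)>0\text{ for all }\alpha\in\Sigma^+\}.
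\end{gather*}
Then
\begin{equation}\label{fusion}
\chi_\lambda\ch V=\sum_{\mu\in P}\dim V(\mu)\,\chi_{\lambda+\mu}=\sum_{\mu\in\Lambda}N_V(\lambda,\mu)\chi_\mu,
\end{equation}
where
\begin{equation}\label{mult}
N_V(\lambda,\mu)=\sum_{w\in W_\Sigma}\sgn(w)\dim V(\mu-w\cdot\lambda).
\end{equation}

\begin{Lem}[cf.\ \cite{Ja}]\label{transl}
Let $\lambda\in\Lambda$ and $\mu\in P$, with $(\mu+\xi,\alpha^\vee)\ge0$ for $\alpha\in\Sigma^+$. Let $V$ be irreducible with extremal weight $\mu-\lambda$. Then the part of $e^{w\cdot\lambda}\ch V$ supported on $W_\Sigma\cdot\mu$ is $e^{w\cdot\mu}$. In particular, $N_V(\lambda,\mu)=1$ if $\mu\in\Lambda$.
\end{Lem}
\begin{proof}
If $w'\cdot\mu-w\cdot\lambda$ is a weight of $V$, its length is at most $|\mu-\lambda|$. Hence $(w^{-1}w'(\mu+\xi),\lambda+\xi)\ge(\mu+\xi,\lambda+\xi)$. As $\lambda+\xi$ is strictly dominant for $\Sigma^+$, this forces $w'\cdot\mu=w\cdot\mu$. The weight is then $w(\mu-\lambda)$, which has multiplicity one.
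\end{proof}

Since coroots are primitive in the coroot lattice, the following holds for any $\Sigma$.
\begin{itemize}
\item[$(*)$] If $\alpha$ is a simple root of $\Sigma^+$, there are $\mu\in P$ with $(\mu,\alpha^\vee)$ any prescribed integer and all $(\mu,\beta^\vee)$, $\beta\in\Sigma^+\setminus\{\alpha\}$, arbitrarily large.
\end{itemize}

By a \emph{pair} $(\K,Y)$ we mean a closed connected subgroup $\K\subseteq\G$ of maximal rank and a finite-dimensional irreducible unitary representation $Y$ of its Lie algebra. Two pairs are \emph{equivalent} if they are conjugate up to tensoring $Y$ with a one-dimensional representation. We may assume that $\T\subseteq\K$. Let $\Sigma$ be the root system of $\K$, $\rho_\Sigma$ the half-sum of $\Sigma^+$, and $\xi-\rho_\Sigma$ the highest weight of $Y$. Let $Y_\lambda$, $\lambda\in\Lambda$, have highest weight $\lambda+\xi-\rho_\Sigma$. By Weyl's formula, $N_V(\lambda,\mu)$ is the multiplicity of $Y_\mu$ in the tensor product of $Y_\lambda$ with the classical counterpart of $V$.

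\subsection{Quantum homogeneous spaces}

A \emph{quantum homogeneous space} is a unital right $U$-module $^*$-algebra $A\neq0$ which admits a C$^*$-norm, is a sum of finite-dimensional modules with weights in $P$, and has only scalar invariants. Here $(a\lhd x)^*=a^*\lhd S(x)^*$, and $a$ has weight $\beta$ if $a\lhd L_\omega=q^{-(\omega,\beta)/2}a$. Isomorphisms are understood to be equivariant and $^*$-preserving.

These algebras are the algebraic cores of the ergodic actions of $\G_q$ on unital C$^*$-algebras. We use the following standard facts, see \cite{Bo}, \cite[Section 1]{DeC2}. The isotypic components of $A$ are finite-dimensional. The algebra $A$ has a universal C$^*$-envelope $\mathbf A$, in which norms will be taken. Since $\G_q$ is coamenable, the invariant projection $\varphi\colon A\to\C$ extends to a faithful state on $\mathbf A$.

The category $\MM_A$ of equivariant vector bundles \cite{DCY} can be described as follows. Put
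\[
\Mor_A(V,V')=\{T\in A\otimes\Hom(V,V')\mid T\lhd x=x_{(1)}TS(x_{(2)})\text{ for }x\in U\},
\]
where $\lhd$ acts on the first leg. The objects of $\MM_A$ are $X=(V,p)$, with $p$ a projection in $\Mor_A(V,V)$, and the morphisms $(V,p)\to(V',p')$ form the space $p'\Mor_A(V,V')p$. We write $A=(\C,1)$ and $X\otimes V'=(V\otimes V',p\otimes1)$. This is a semi-simple C$^*$-category and a module category over the type $I$ representations. In particular, Frobenius reciprocity holds.

If $A\subseteq\End(H)$ is an invariant subalgebra, then by \eqref{cov} the space $\Mor_A(V,V')$ consists of the $U^\eps$-linear maps $H\otimes V\to H\otimes V'$ with matrix entries in $A$.

The partial trace $\tr_V=\id\otimes\Tr_V(L_{4\rho}\,\cdot)$ is a faithful positive map $\End(X\otimes V)\to\End(X)$. If $V$ is irreducible and $T\in\Mor_A(V,V)$, then $(\varphi\otimes\id)(T)$ commutes with $U$, so
\begin{equation}\label{phi}
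(\varphi\otimes\id)(T)=d_V^{-1}\tr_V(T)1.
\end{equation}

\begin{Def}
We say that $A$ is \emph{of type} $(\K,Y)$ if the isomorphism classes of simple objects of $\MM_A$ can be listed as $X_\lambda$, $\lambda\in\Lambda$, so that $X_0=A$ and $X_\mu$ has multiplicity $N_V(\lambda,\mu)$ in $X_\lambda\otimes V$. If $Y$ is trivial, we call $A$ a \emph{quantization} of $\G/\K$.
\end{Def}

This depends only on the equivalence class of $(\K,Y)$. For a Levi subgroup $\K_\SSS$ and trivial $Y$ it is the notion studied in \cite{Ho}, and $\Pol(\G_q/\K_{\SSS,q})$ is an example.

For a vector $\eta$ write $\eta^*=\langle\eta,\cdot\rangle$. Every $a\in A$ is of the form $\eta^*T$ with $T\in\Mor_A(\C,V)$ and $\eta\in V$: take for $V$ the dual of $a\lhd U$, and for $T$ the canonical tensor. Since $T^*T$ is a scalar, \emph{the only invariant ideals of $A$ are $0$ and $A$}.

\begin{Lem}\label{lift}
Let $X=(V,p)$, and let $y\in p(A\otimes V)$ have total weight $\beta$. Then there are morphisms $T_n\colon A\otimes V_{n\rho}\to X\otimes V_{n\rho-\beta}$, defined for large $n$, with
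\[
\|(1\otimes h_{n\rho-\beta}^*)T_n-y\otimes h_{n\rho}^*\|\to0.
\]
\end{Lem}
\begin{proof}
By the preceding observation and the coevaluation $\C\to V\otimes\bar V$, we can write $y=(1\otimes\eta^*)T$ with $T\colon A\to X\otimes V'$ a morphism and $\eta\in V'(-\beta)$. Put $\zeta=\eta\otimes h_{n\rho}$. For a weight $\mu$ of $V'$, let $\zeta_\mu$ be the component of $\zeta$ in the $V_{n\rho+\mu}$-isotypic part of $V'\otimes V_{n\rho}$. It vanishes unless $\mu\ge-\beta$.

The universal $R$-matrix satisfies $\RR^*=\RR_{21}$ and $\RR_{21}\zeta=q^{-n(\rho,\beta)}\zeta$. Moreover, $\RR_{21}\RR=\Delta(C)(C\otimes C)^{-1}$, where $C$ acts on $V_\nu$ by $q^{(\nu,\nu+2\rho)}$; see \cite[Chapter 2]{NT}. Hence, with $\kappa>0$ depending only on $V'$,
\[
q^{2n(\rho,\beta)}\|\eta\|^2=\langle\zeta,(\RR_{21}\RR)^{-1}\zeta\rangle\ge\kappa\sum_\mu q^{-2n(\rho,\mu)}\|\zeta_\mu\|^2 .
\]
It follows that $\|\zeta-\zeta_{-\beta}\|\to0$. Let $g_n\colon V_{n\rho-\beta}\to V'\otimes V_{n\rho}$ be the intertwiner sending $h_{n\rho-\beta}$ to $\zeta_{-\beta}$. Then $T_n=(1\otimes g_n^*)(T\otimes1)$ has the required property.
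\end{proof}

\begin{Lem}\label{singular}
Let $H$ be a $U^\eps$-module with an invariant positive definite form. A vector of $H\otimes V_\nu$ which is annihilated by all $E_r$ and by $1\otimes h_\nu^*$ is zero.
\end{Lem}
\begin{proof}
It is orthogonal to $U_q(\n^-)(H\otimes h_\nu)=H\otimes V_\nu$.
\end{proof}

\section{Homogeneous quotients of \texorpdfstring{$U_q(\g;\eps)$}{Uq(g;e)}}

\subsection{Admissible parameters}

For $\eps\in\R^I$ put $J=\{r\mid\eps_r\ne0\}$. Let $W_J$ and $Q_J$ be the Weyl group and the root lattice generated by the $\alpha_r$, $r\in J$. We extend $t$ from $Q_J\cap Q^+$ to a character of $Q_J$. Put
\[
R_\eps^+=\{\alpha\in R^+\mid t_\alpha>0\},\qquad R_\eps=R_\eps^+\cup-R_\eps^+.
\]
Choose $s_\eps$ in the complexification of $\T$ with $\alpha_r(s_\eps)=\sgn\eps_r$ for $r\in J$ and $\alpha_r(s_\eps)=2$ otherwise. Then $R_\eps=\{\alpha\mid\alpha(s_\eps)=1\}$, so $R_\eps$ is the root system of a closed connected subgroup $\K_\eps\supseteq\T$. Choose also $\xi_\eps\in\h_\R^*$ with $|t_{\alpha_r}|=q^{2(\xi_\eps,\alpha_r)}$ for $r\in J$. Then $t_\alpha=q_\alpha^{2(\xi_\eps,\alpha^\vee)}$ for $\alpha\in R^+_\eps$.

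\begin{Def}
We call $\eps$ \emph{admissible} if for every $\alpha\in R^+$
\[
t_\alpha\le0\qquad\text{or}\qquad t_\alpha\in\{q_\alpha^2,q_\alpha^4,q_\alpha^6,\dots\}.
\]
In this case $Y_\eps$ denotes the irreducible representation of the Lie algebra of $\K_\eps$ with highest weight $\xi_\eps-\rho_{R_\eps}$.
\end{Def}

Let $\Psi\colon U^\eps\to\End(H_0^\eps)$ be the representation on the simple module of highest weight $0$, and put $A_\eps=\Psi(U^\eps_\fin)$. Our main result is the following.

\begin{Theorem}\label{main}
\begin{enumerate}
\item[{\rm 1)}] The module $H_0^\eps$ is unitarizable if and only if $\eps$ is admissible.
\item[{\rm 2)}] If $\eps$ is admissible, then $A_\eps=\End(H_0^\eps)_\fin$, and this is a quantum homogeneous space of type $(\K_\eps,Y_\eps)$. The kernel of $\Psi$ on $U^\eps_\fin$ is the largest invariant ideal whose invariant elements annihilate $v_0$.
\item[{\rm 3)}] Every quantum homogeneous space of type $(\K,Y)$ is isomorphic to $A_\eps$ for an admissible $\eps$ such that $(\K_\eps,Y_\eps)$ is equivalent to $(\K,Y)$.
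\item[{\rm 4)}] Let $\eps\in\R^I$ be arbitrary, and let $\Phi$ be an equivariant $^*$-homomorphism of $U^\eps_\fin$ onto a quantum homogeneous space $A$, with $\Phi(L_{-4\rho})\ne0$. Then $A\cong A_{\eps'}$ for an admissible $\eps'$.
\item[{\rm 5)}] For admissible $\eps$ and $\eps'$, we have $A_\eps\cong A_{\eps'}$ if and only if $J=J'$ and there is $w\in W_J$ with $t'_\gamma=t_{w\gamma}$ for all $\gamma\in Q_J$.
\end{enumerate}
\end{Theorem}

By rescaling, part 1) decides the unitarizability of every $H^\eps_\lambda$. The condition in part 4) is necessary for $\Phi$ to extend to $U^\eps$, as $L_{-4\rho}$ is invertible there.

To compare with \cite{DCN}, put $k_\omega=\Psi(L_\omega)$. These operators are obtained from the elements $k_{-4\omega}\in A_\eps$, $\omega\in P^+$, by taking positive fourth roots, inverses and products. Parts 2) and 3) and formula \eqref{gen} give the following.

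\begin{Cor}
Let $A$ be any quantization of a flag manifold of $\G$, or any quantum homogeneous space of type $(\K,Y)$. Identify $A$ with some $A_\eps$, and let $A_\ext$ be the algebra generated by $A$ and the $k_\omega$, $\omega\in P$. Then the action of $U_q(\g)$ extends to $A_\ext$, and
\[
L_\omega\mapsto k_\omega,\qquad E_r\mapsto(q_r^{-1}-q_r)^{-1}(k_{-4\omega_r}\lhd E_r)k_{4\omega_r-\alpha_r}
\]
defines an equivariant $^*$-homomorphism of $U_q(\g;\eps)$ onto $A_\ext$ which maps $U_q(\g;\eps)_\fin$ onto $A$.
\end{Cor}

The main theorem of \cite{DCN} is the case $A=\Pol(\G_q/\K_{\SSS,q})$, where $\eps$ is shown to be the characteristic function of $-w_0\SSS$, with $w_0$ the longest element of $W$.

\begin{Cor}
Let $\K\subseteq\G$ be closed, connected and of maximal rank.
\begin{enumerate}
\item[{\rm 1)}] The quantizations of $\G/\K$ are exactly the $A_\eps$ such that $\K_\eps$ is conjugate to $\K$ and $t_\alpha=q_\alpha^2$ for all simple roots $\alpha$ of $R_\eps^+$.
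\item[{\rm 2)}] A quantization exists if and only if $\K$ is conjugate to $\K_\eps$ for some $\eps\in\{0,\pm1\}^I$.
\item[{\rm 3)}] The isomorphism classes of quantizations of $\G/\T$ correspond bijectively to the points $(t_{\alpha_r})_r\in[-1,0]^I$ with $t_{\alpha_r}t_{\alpha_s}=0$ for all adjacent vertices $r,s$ of the Dynkin diagram.
\end{enumerate}
\end{Cor}
\begin{proof}
The condition on $t$ in 1) says that $\eps$ is admissible and $\dim Y_\eps=1$. The system $R_\eps$ depends only on the signs of the $\eps_r$, and for given signs we can choose the absolute values so that $\xi_\eps=\rho_{R_\eps}$. This gives 2). Finally, $R_\eps=\emptyset$ if and only if all $\eps_r\le0$ and no two vertices of $J$ are adjacent. Then $W_J$ acts by inverting the $t_{\alpha_r}$, $r\in J$, independently.
\end{proof}

For $\G=G_2$, the only semi-simple groups $\K_\eps$ are $G_2$ and $\mathrm{SO}(4)$. Hence $G_2/\SU(3)$ has no quantization.

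The remaining subsections prove the parts of the theorem in order.

\subsection{Proof of the theorem: unitarity}

In this subsection we use the notation of Section~\ref{sfusion} for
\[
\xi=\xi_\eps,\qquad\Sigma=\{\alpha\in R_\eps\mid(\xi,\alpha^\vee)\in\Z\}.
\]
Thus $\eps$ is admissible if and only if $\Sigma=R_\eps$ and $0\in\Lambda$. We identify all $M_\lambda$ with $U_q(\n^-)$, fix a basis of weight vectors, and write $G_\gamma(\lambda)$ for the Gram matrix of $M_\lambda(\lambda-\gamma)$.

\begin{Lem}\label{det}
For $\lambda\in\h^*_\R$ and $\gamma\in Q^+$, the matrix $G_\gamma(\lambda+x\rho)$ is positive definite for large $x$. Moreover, with $u_\gamma$ a strictly positive analytic function,
\[
\det G_\gamma(\lambda)=u_\gamma(\lambda)\prod_{\alpha\in R_\eps^+}\prod_{n\ge1}\big((\lambda+\xi,\alpha^\vee)-n\big)^{\PP(\gamma-n\alpha)}.
\]
\end{Lem}
\begin{proof}
The matrix $G_\gamma(0)$ is polynomial in $\eps$, and positive definite at $\eps=0$. If all $\eps_r>0$, rescaling turns $M_0$ into a Verma module for $U$. The quantum Shapovalov determinant formula \cite[Proposition 1.9]{DK} then says that $\det G_\gamma(0)$ equals
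\[
\prod_{\alpha\in R^+}\prod_{n\ge1}(1-t_\alpha q_\alpha^{-2n})^{\PP(\gamma-n\alpha)}
\]
up to a constant and powers of the $\eps_r$. Letting $\eps\to0$, we see that these powers are absent and the constant is positive. The identity then holds for all $\eps$.

Passing from $0$ to $\lambda$ replaces $t_\alpha$ by $t_\alpha q^{2(\lambda,\alpha)}$ and multiplies $G_\gamma$ by a positive scalar. The factors with $t_\alpha\le0$ are positive, and $t_\alpha q^{2(\lambda+x\rho,\alpha)}\to0$ as $x\to\infty$. Both claims follow.
\end{proof}

We draw two standard consequences, cf.\ \cite{KK}. First,
\begin{equation}\label{embed}
M_{\lambda-n\alpha}\subseteq M_\lambda\quad\text{if }\alpha\in R_\eps^+\text{ and }n=(\lambda+\xi,\alpha^\vee)\text{ is a positive integer}.
\end{equation}
Indeed, at a generic point of this hyperplane only one factor in Lemma~\ref{det} vanishes, so $\lambda-n\alpha$ is the highest weight of the radical. The existence of a singular vector of that weight is a closed condition, and $U_q(\n^-)$ is a domain.

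Second, for $\lambda\in P$ the Jantzen filtration along $\lambda+x\rho$ satisfies $\sum_{i>0}\ch M_\lambda^i=\sum_\alpha\ch M_{s_\alpha\cdot\lambda}$, where $\alpha\in\Sigma^+$ runs over the roots with $s_\alpha\cdot\lambda<\lambda$. By induction, all composition factors of $M_\lambda$ have their highest weights in $W_\Sigma\cdot\lambda$. Hence $D\ch H_\lambda$ is supported on $W_\Sigma\cdot\lambda$.

\begin{Lem}\label{char}
Let $\lambda\in\Lambda$. Then $D\ch H_\lambda=\chi_\lambda$, and $H_\lambda\otimes V$ is an orthogonal direct sum of modules $H_\mu$, $\mu\in\Lambda$, with multiplicities $N_V(\lambda,\mu)$.
\end{Lem}
\begin{proof}
Write $D\ch H_\lambda=\sum_wa_we^{w\cdot\lambda}$, so $a_1=1$. Let $s$ be a simple reflection of $W_\Sigma$. By $(*)$ there is $\mu\in P$ such that $\mu+\xi$ is dominant for $\Sigma^+$ and has stabilizer $\{1,s\}$ in $W_\Sigma$. Take $V$ as in Lemma~\ref{transl}. By that lemma, $D\ch((M_\lambda/M_{s\cdot\lambda})\otimes V)$ vanishes on $W_\Sigma\cdot\mu$. So this module, and hence its quotient $H_\lambda\otimes V$, has no composition factor with highest weight in $W_\Sigma\cdot\mu$. Therefore $\sum_wa_we^{w\cdot\mu}=0$, that is, $a_{ws}=-a_w$. This proves the character formula.

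By \eqref{fusion}, the composition factors of $H_\lambda\otimes V$ are as stated, for any $V$. The form on $H_\lambda\otimes V$ is non-degenerate, so there is a non-isotropic vector of maximal weight. The highest weights of the composition factors of the submodule it generates lie both in $\Lambda$ and in a single $W_\Sigma$-orbit. So this submodule is simple and non-degenerate. We pass to its orthogonal complement and repeat.
\end{proof}

\begin{Lem}
If $H_0$ is unitarizable, then $\eps$ is admissible.
\end{Lem}
\begin{proof}
Take $n$ with $n\rho\in\Lambda$. The vector $v_0\otimes h_{n\rho}$ generates a direct summand $H_{n\rho}$ of the unitary module $H_0\otimes V_{n\rho}$. By Lemmas~\ref{transl} and \ref{char}, all $H_\mu$ with $\mu\in\Lambda$ are then unitarizable. By Frobenius reciprocity $H_0\subseteq H_{n\rho}\otimes\bar V_{n\rho}$, so $0\in\Lambda$.

If $\Sigma\ne R_\eps$, some simple root $\alpha$ of $R_\eps^+$ is not in $\Sigma$. By $(*)$ there is $\mu\in P$ with $0<(\mu+\xi,\alpha^\vee)<1$ and with $(\mu+\xi,\beta^\vee)$ larger than the height $\hgt\alpha$ for all other $\beta\in R^+_\eps$. Then $\mu\in\Lambda$, but $\det G_\alpha(\mu)<0$ by Lemma~\ref{det}. This is a contradiction.
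\end{proof}

For the rest of this subsection let $\eps$ be admissible. For a module $N$ with an invariant Hermitian form, let $\sch N$ be its signature character: the coefficient of $e^\mu$ is the number of positive squares minus the number of negative squares on $N(\mu)$. We first prove positivity to a bounded depth, near at most one wall.

\begin{Lem}\label{local}
Let $m\ge1$ and $\lambda\in\Lambda$. Assume that $(\lambda+\xi,\beta^\vee)>m$ for all $\beta\in\Sigma^+$, with at most one exception. Then the form on $H_\lambda(\lambda-\gamma)$ is positive definite whenever $\hgt\gamma\le m$.
\end{Lem}
\begin{proof}
We consider only $\gamma$ of height at most $m$, and compute modulo the other $e^{-\gamma}$. Only factors with $n\le m$ occur in $\det G_\gamma$. If there is no exception, $G_\gamma(\lambda+x\rho)$ is non-degenerate for all $x\ge0$, and we are done by Lemma~\ref{det}.

Otherwise the exceptional root $\alpha$ is simple in $\Sigma^+$. Put $y=e^{-\alpha}$, $a(\mu)=(\mu+\xi,\alpha^\vee)$ and
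\[
\Omega=\{\mu\in\h_\R^*\mid(\mu+\xi,\beta^\vee)>m\text{ for }\beta\in\Sigma^+\setminus\{\alpha\}\}.
\]
This convex set is stable under $\mu\mapsto s_\alpha\cdot\mu$ and under adding $x\rho$, $x\ge0$. By Lemma~\ref{det}, $e^{-\mu}D\sch M_\mu$ has a constant value $S_0$ on $\Omega\cap\{a<1\}$ and a constant value $S_n$ on $\Omega\cap\{n<a<n+1\}$, $n\ge1$. For large $n$ we have $S_n=1$.

Let $\mu\in\Omega$ with $a(\mu)=n$ a positive integer. Then $\det G_\gamma(\mu+x\rho)$ vanishes at $x=0$ to order $\PP(\gamma-n\alpha)$, which is the dimension of $M_{\mu-n\alpha}(\mu-\gamma)$. By \eqref{embed}, in our range the radical is therefore exactly $M_{\mu-n\alpha}$, and the derivative of the form at $x=0$ is non-degenerate on it.

Differentiating the invariance of the form shows that this derivative is invariant on the radical. So it is a real multiple of the canonical form of $M_{\mu-n\alpha}$. If $\hgt(n\alpha)\le m$, the multiple is positive, because $G_{n\alpha}(\mu+x\rho)$ is non-degenerate, hence positive definite, for all $x>0$. Put $T_n=e^{-\mu}D\sch H_\mu$. As $\mu-n\alpha\in\Omega\cap\{a<1\}$, we obtain
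\[
S_n=T_n+y^nS_0,\qquad S_{n-1}=T_n-y^nS_0.
\]
Thus $S_n=S_0(1+2y+\dots+2y^n)$, and taking $n$ large gives $S_0=(1-y)/(1+y)$. It follows that $T_n=1-y^n$. This is also $e^{-\mu}D\ch H_\mu$, so the form is positive definite in our range.
\end{proof}

\begin{Lem}
All $H_\lambda$, $\lambda\in\Lambda$, are unitarizable.
\end{Lem}
\begin{proof}
The formal series supported in finitely many sets $\mu-Q^+$, $\mu\in P$, form a domain. Let $\FF$ be its field of fractions. Let $\deg f$ be the maximum of $(\mu,\rho)$ over the support of $f$, with $\deg0=-\infty$. This is additive on products and extends to $\FF$.

Put $\tau(\lambda)=\ch H_\lambda-\sch H_\lambda$ for $\lambda\in\Lambda$, and extend $\tau$ to $P$ by requiring $\tau(w\cdot\lambda)=\sgn(w)\tau(\lambda)$ for $w\in W_\Sigma$. Fix $m\ge\max_r\hgt(\omega_r-w_0\omega_r)$. Call $\lambda\in P$ \emph{good} if $|(\lambda+\xi,\beta^\vee)|>m$ for all but at most one $\beta\in\Sigma^+$. We claim that for good $\lambda$ and $V=V_{\omega_r}$
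\begin{equation}\label{diff}
\sum_\mu\dim V(\mu)\,\tau(\lambda+\mu)=\tau(\lambda)\ch V.
\end{equation}
Both sides are antisymmetric, so we may assume $\lambda\in\Lambda$. As in the classical case, $N_V(\lambda,\lambda+\mu)=0$ unless $\mu$ is a weight of $V$. For such $\mu$ the form on $(H_\lambda\otimes V)(\lambda+\mu)$ is positive definite by Lemma~\ref{local}. So every summand in Lemma~\ref{char} carries a positive multiple of its canonical form. Hence $\sch$ obeys the same rule \eqref{fusion} as $\ch$, which proves \eqref{diff}.

We now solve these difference equations. Let $\FF[P]$ act on functions $P\to\FF$ by the shifts $(\sigma_\mu f)(\lambda)=f(\lambda+\mu)$. Let $\mathcal I$ be the ideal generated by the elements $\sum_\mu\dim V(\mu)\sigma_\mu-\ch V$ for $V=V_{\omega_r}$, $r\in I$. The algebra $\FF[P]$ is free of rank $|W|$ over the polynomial algebra in the fundamental characters \cite{St2}. So $\FF[P]/\mathcal I$ has dimension $|W|$. It has the $|W|$ distinct characters $\sigma_\mu\mapsto e^{w\mu}$, $w\in W$. Hence there are $\pi_w\in\FF[P]$ with
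\[
\sum_w\pi_w=1,\qquad(\sigma_\mu-e^{w\mu})\pi_w\in\mathcal I\quad(\mu\in P).
\]
Put $c_w(\lambda)=e^{-w\lambda}(\pi_w\tau)(\lambda)$, so that $\tau(\lambda)=\sum_wc_w(\lambda)e^{w\lambda}$. By \eqref{diff} there is a radius $r_0$ such that $c_w(\lambda\pm\omega_r)=c_w(\lambda)$ whenever all points of $P$ within distance $r_0$ of $\lambda$ are good.

Choose a path $\Gamma$ in $\h_\R^*$ through all points of $W\rho$ which meets no intersection of two distinct root hyperplanes. By compactness of $\Gamma$, all points of $P$ within a prescribed distance of the connected set $[n_0,\infty)\Gamma$ are good once $n_0$ is large. So each $c_w(\lambda)$ takes one and the same value $c_w$ at all points of the sets $nW\rho$, for integers $n\ge n_0$.

Suppose $c_w\ne0$, and let $\lambda_n=nw^{-1}\rho$. For large $n$ the term $c_we^{n\rho}$ dominates, so
\[
\deg\tau(\lambda_n)=n(\rho,\rho)+\deg c_w.
\]
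On the other hand, $\tau(\lambda_n)=\pm\tau(\lambda_n^+)$ with $\lambda_n^+\in\Lambda\cap W_\Sigma\cdot\lambda_n$, and $(\lambda_n^+,\rho)\le n(\rho,\rho)+O(1)$. The distance of $\lambda_n^+$ from the walls tends to infinity, so $\deg\tau(\lambda_n^+)-(\lambda_n^+,\rho)\to-\infty$ by Lemma~\ref{local}. This is a contradiction.

Thus $\tau(n\rho)=0$ for large $n$, so $H_{n\rho}$ is unitarizable. By Lemmas~\ref{transl} and \ref{char}, so are all $H_\lambda$, $\lambda\in\Lambda$.
\end{proof}

This proves part 1) of the theorem.

\subsection{Proof of the theorem: the algebras \texorpdfstring{$A_\eps$}{Ae}}

Let $\eps$ be admissible and put $B=\End(H_0)_\fin$. An element of $B$ has finitely many homogeneous components, so it has an adjoint, which is again in $B$. It is a matrix entry of an intertwiner $T\colon H_0\to H_0\otimes V$, so it is bounded, as $T^*T$ is a scalar. Thus $B$ is a quantum homogeneous space, and
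\[
\Mor_B(V,V')=\Hom_{U^\eps}(H_0\otimes V,H_0\otimes V').
\]
By Lemma~\ref{char}, $B$ is of type $(\K_\eps,Y_\eps)$. The subalgebra $A_\eps\subseteq B$ is a quantum homogeneous space too, and $A_\eps v_0=H_0$ by \eqref{gen}.

\begin{Lem}
The projection $p_n$ of $H_0\otimes V_{n\rho}$ onto its summand $H_{n\rho}$ has entries in $A_\eps$.
\end{Lem}
\begin{proof}
If $Z\in U^\eps$ is central, the image of $\Delta(Z)$ in $U^\eps\otimes\End(V)$ commutes with that of $\Delta(U^\eps)$. By \eqref{cov} its entries are locally finite. So it suffices to show that the center separates the $H_\lambda$, $\lambda\in\Lambda$.

The element $Z_\omega$ acts on $H_\lambda$ by $\sum_wt_{\omega-w\omega}q^{-2(w\omega,\lambda)}$. As a function of $\omega$, each term is a character of the monoid $P^+$, and distinct characters are linearly independent. So if $H_\lambda$ and $H_\mu$ are not separated, there is $w\in W$ with
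\[
q^{-2(\omega,\mu)}=t_{\omega-w\omega}q^{-2(w\omega,\lambda)}\qquad\text{for all }\omega\in P^+.
\]
Then $t_{\omega-w\omega}>0$, so $(\omega-w\omega)(s_\eps)=1$ for all $\omega$, and $w$ fixes $s_\eps$. Centralizers of semi-simple elements in a simply connected semi-simple group are connected \cite{St1}, so $w\in W_\Sigma$. Now $t_{\omega-w\omega}=q^{2(\xi,\omega-w\omega)}$ gives $\mu+\xi=w^{-1}(\lambda+\xi)$, and hence $\mu=\lambda$.
\end{proof}

\begin{Lem}
We have $A_\eps=B$.
\end{Lem}
\begin{proof}
Fix $V$, and let $\mathcal E_n=\Mor_B(V_{n\rho},V\otimes V_{n\rho})p_n$. Let $\mathcal E_n'$ be the subspace of elements with entries in $A_\eps$. By Lemma~\ref{singular} the map
\[
\mathcal E_n\to(H_0\otimes V)(0),\qquad g\mapsto(1\otimes h_{n\rho}^*)g(v_0\otimes h_{n\rho}),
\]
is injective. Every vector of the target is $yv_0$ for some $y\in A_\eps\otimes V$ of weight $0$. Lemma~\ref{lift}, applied to $A_\eps$, gives elements $T_np_n\in\mathcal E_n'$ whose images converge to $yv_0$. The target is finite-dimensional, so $\mathcal E'_n$ maps onto it for large $n$. Then $\mathcal E_n'=\mathcal E_n$.

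In particular, $(T\otimes1)p_n$ has entries in $A_\eps$ for every $T\in\Mor_B(\C,V)$. Its partial trace over $V_{n\rho}$ is a positive multiple of $T$. So $T$ has entries in $A_\eps$.
\end{proof}

Finally, take an invariant ideal of $U^\eps_\fin$ whose invariant elements annihilate $v_0$. These are central, so they annihilate $H_0$. By complete reducibility the image of the ideal in $A_\eps$ does not contain $1$, so it is zero. This proves part 2).

\subsection{Proof of the theorem: reconstruction}

Let $A$ be of type $(\K,Y)$. From now on $\Sigma$, $\xi$ and $\Lambda$ refer to this pair. Since $w\cdot0<0$ for $w\ne1$, formula \eqref{mult} shows that $X_\nu$ occurs exactly once in $A\otimes V_\nu$ for $\nu\in P^+$. We begin by showing that the partial traces are governed by a dimension function.

\begin{Lem}\label{dim}
There is a function $d\colon\Lambda\to(0,\infty)$ with $d(0)=1$ such that
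\begin{enumerate}
\item[{\rm 1)}] $\tr_V(p)=d(\mu)$ for every projection $p\in\Mor_A(V,V)$ with $(V,p)\cong X_\mu$;
\item[{\rm 2)}] $\sum_\mu N_V(\lambda,\mu)d(\mu)=d_V\,d(\lambda)$ for all $\lambda\in\Lambda$.
\end{enumerate}
In particular, $d_V^{-1}\le d(\mu)/d(\lambda)\le d_V$ whenever $N_V(\lambda,\mu)\ne0$.
\end{Lem}
\begin{proof}
For an object $X$, let $\Tr_X$ be the trace on $\End(X)$ with value $1$ on minimal projections. Define positive invertible elements $\Theta_{X,V}\in\End(X\otimes V)$ by
\[
\Tr_X(\tr_V(T))=\Tr_{X\otimes V}(\Theta_{X,V}T).
\]
They are natural in $X$ and $V$. We have $\Theta_{X,\C}=1$ and, since $\tr_{V\otimes V'}=\tr_V\tr_{V'}$, also $\Theta_{X,V\otimes V'}=\Theta_{X\otimes V,V'}(\Theta_{X,V}\otimes1)$.

Define a matrix $\tilde N_V$ indexed by $\Lambda\times(0,\infty)$: its entry at $((\lambda,s),(\mu,s'))$ is the multiplicity of $s'/s$ as an eigenvalue of $\Theta_{X_\lambda,V}$ on $\Hom(X_\mu,X_\lambda\otimes V)$. By the above, $V\mapsto\tilde N_V$ is additive and multiplicative. The evaluation $V\otimes\bar V\to\C$ gives a non-degenerate $\Theta$-invariant pairing of $\Hom(X_\mu,X_\lambda\otimes V)$ with $\Hom(X_\lambda,X_\mu\otimes\bar V)$. So $\tilde N_{\bar V}$ is the transpose of $\tilde N_V$. The Schur test with the function $(\lambda,s)\mapsto\dim Y_\lambda$ gives $\|\tilde N_V\|\le\dim V$ on $\ell^2(\Lambda\times(0,\infty))$.

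We thus have a bounded $^*$-representation $\tilde N$ of $\C[P]^W$. A character of the C$^*$-algebra it generates is the evaluation at a point $g$ of the complex torus with $|\ch V(g)|\le\dim V$ for all $V$. By Weyl's formulas, $\sum_we^{nw\nu}(g)$ then grows at most polynomially in $n$ for each $\nu\in P$. This forces $g\in\T$. Hence every orbit sum $m_\nu=\sum_{\mu\in W\nu}e^\mu$ satisfies $\|\tilde N(m_\nu)\|\le|W|$. As $\tilde N(m_\nu)$ is an integer matrix, each of its rows has at most $|W|^2$ nonzero entries.

Take $V=\C\oplus\bigoplus_rV_{\omega_r}$, and let $\mathcal B_k$ be the ball of radius $k$ around $(0,1)$ in the graph with adjacency matrix $\tilde N_V$. Since $(\ch V)^k$ is a combination of $O(k^l)$ orbit sums,
\[
|\mathcal B_k|=O(k^l).
\]
On the other hand, the projection of $\mathcal B_k$ to $\Lambda$ has at least $\binom{k+l}{l}$ elements, because the products $\chi_0\prod_r(\ch V_{\omega_r})^{k_r}$ with $\sum k_r\le k$ are linearly independent.

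The graph is invariant under scaling of the second coordinate. Suppose the component of $(0,1)$ contains two points over the same $\lambda$. Then $(0,s)\in\mathcal B_j$ for some $j$ and some $s\ne1$. So $\mathcal B_{(j+1)k}$ contains the scalings of $\mathcal B_k$ by $1,s,\dots,s^k$, and has at least $(k+1)\binom{k+l}{l}$ elements. This contradicts the upper bound.

By Lemma~\ref{transl} the component meets every fiber, so it is the graph of a function $d$. This means that $\Theta$ acts on $\Hom(X_\mu,X_\lambda\otimes V')$ as the scalar $d(\mu)/d(\lambda)$ for every $V'$. Claims 1) and 2) follow, and the last claim follows from 2) and Frobenius reciprocity.
\end{proof}

\begin{Lem}\label{heavy}
After conjugating $(\K,Y)$ by an element of $W$ and relabeling the simple objects accordingly, we have $\limsup_nd(n\rho)/d_{V_{n\rho}}>0$.
\end{Lem}
\begin{proof}
Extend $d$ to $P$ by requiring $d(w\cdot\lambda)=\sgn(w)d(\lambda)$ for $w\in W_\Sigma$. By \eqref{fusion} and Lemma~\ref{dim}(2), $\sum a_\mu d(\mu)=\sum a_\mu q^{2(\rho,\mu)}$ whenever $\sum a_\mu e^\mu\in\C[P]^W$. Hence $\sum_{w\in W}d(nw\rho)\ge q^{-2n(\rho,\rho)}$. So there is $w\in W$ with
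\[
|d(nw\rho)|\ge|W|^{-1}q^{-2n(\rho,\rho)}\qquad\text{for infinitely many }n.
\]
Conjugate by $w^{-1}$. The object attached to the $W_\Sigma$-orbit of $\xi+nw\rho$ is now attached to the orbit of $w^{-1}\xi+n\rho$. For large $n$ its new label is $\mu+n\rho$, with $\mu\in P$ independent of $n$. Let $V$ have extremal weight $\mu$. In the new labeling, Lemmas~\ref{transl} and \ref{dim} give $d(n\rho)\ge d(\mu+n\rho)/d_V$. Finally, $d_{V_{n\rho}}=O(q^{-2n(\rho,\rho)})$ by Weyl's formula, because $q<1$.
\end{proof}

Fix this labeling. Let $p_n\in\Mor_A(V_{n\rho},V_{n\rho})$ be the projection onto $X_{n\rho}$, and put
\[
z_n=(1\otimes h_{n\rho}^*)p_n(1\otimes h_{n\rho})\in A.
\]
This is a positive element of weight $0$, and $\varphi(z_n)=d(n\rho)/d_{V_{n\rho}}$ by \eqref{phi}.

\begin{Lem}
The sequence $z_n$ decreases and converges in norm to a nonzero element $e\in\mathbf A$.
\end{Lem}
\begin{proof}
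Let $f\colon V_{(n+1)\rho}\to V_{n\rho}\otimes V_\rho$ be the isometric intertwiner with $fh_{(n+1)\rho}=h_{n\rho}\otimes h_\rho$. By \eqref{mult}, $X_{(n+1)\rho}$ occurs exactly once in $A\otimes V_{n\rho}\otimes V_\rho$, and it occurs in $X_{n\rho}\otimes V_\rho$. Hence $fp_{n+1}f^*\le p_n\otimes1$, and
\[
b_n=f^*(p_n\otimes1)f-p_{n+1}\ge0.
\]
The diagonal entry of $b_n$ at $h_{(n+1)\rho}$ is $z_n-z_{n+1}$. So $z_n$ decreases, and $\kappa=\inf_n\varphi(z_n)>0$ by Lemma~\ref{heavy}.

The morphism $b_n$ is supported on copies of objects $X_\mu\subseteq X_{n\rho}\otimes V_\rho$, and these have $d(\mu)\ge d(n\rho)/d_{V_\rho}$. By Lemma~\ref{dim}(1) and \eqref{phi},
\[
\|b_n\|\frac{d(n\rho)}{d_{V_\rho}}\le\tr_{V_{(n+1)\rho}}(b_n)=d_{V_{(n+1)\rho}}\varphi(z_n-z_{n+1}).
\]
As $d_{V_{(n+1)\rho}}\le d_{V_{n\rho}}d_{V_\rho}$, we get $\|z_n-z_{n+1}\|\le\kappa^{-1}d_{V_\rho}^2\varphi(z_n-z_{n+1})$. The right hand side is summable, and the limit satisfies $\varphi(e)=\kappa$.
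\end{proof}

For $X_\lambda=(V,p)$ put
\[
\HH_\lambda(\beta)=\{ye\mid y\in p(A\otimes V)\text{ of weight }\beta\}\subseteq\mathbf A\otimes V.
\]
By \eqref{mult}, for large $n$ the space $\Hom(X_{n\rho},X_\lambda\otimes V_{n\rho-\beta})$ has dimension
\[
c_\lambda(\beta)=\sum_{w\in W_\Sigma}\sgn(w)\PP(w\cdot\lambda-\beta),
\]
which is the coefficient of $e^\beta$ in the formal series $\chi_\lambda/D$.

\begin{Lem}\label{minimal}
We have $\dim\HH_\lambda(\beta)\le c_\lambda(\beta)$. The element $e$ is a projection, $eAe=\C e$, and $z_ne=e$ for all $n$.
\end{Lem}
\begin{proof}
With $T_n$ as in Lemma~\ref{lift},
\[
ye=\lim_nyz_n=\lim_n(1\otimes h_{n\rho-\beta}^*)T_np_n(1\otimes h_{n\rho}),
\]
and $T_np_n\in\Hom(X_{n\rho},X_\lambda\otimes V_{n\rho-\beta})$. So any $c_\lambda(\beta)+1$ elements of $\HH_\lambda(\beta)$ form a limit of linearly dependent families, and are linearly dependent.

In particular, $\HH_0(\beta)=0$ unless $\beta\le0$, and $\HH_0(0)=\C e$. Hence $e^2=\lim z_ne\in\C e$. If $a$ has nonzero weight, then $ae=0$ or $a^*e=0$. So $eAe=\C e$, and the sum $Ae=\sum_\beta\HH_0(\beta)$ is direct.

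The subspace of $Ae\otimes V_{n\rho}$ of weight $n\rho$ is spanned by $e\otimes h_{n\rho}$, so $p_n$ acts on it by $0$ or $1$. Thus $z_ne\in\{0,e\}$, and $z_n\ge e$ excludes $0$. Letting $n\to\infty$ gives $e^2=e$.
\end{proof}

The formula $u^*v=\langle u,v\rangle e$ makes $\HH=Ae$ a pre-Hilbert space with a $^*$-representation of $A$. It is the orthogonal direct sum of the finite-dimensional spaces $\HH_0(\beta)$. Fix $z=z_n$ with $\|z-e\|\le1/2$. Since $ze=ez=e$,
\begin{equation}\label{powers}
\|z^k-e\|\le2^{-k}\qquad(k\ge0).
\end{equation}
In particular, the vectors of $\HH$ fixed by $z$ are the multiples of $e$. So the commutant of $A$ in $\End(\HH)$ consists of the scalars.

\begin{Lem}\label{stable}
If $a\in A$ and $ae=0$, then $(a\lhd x)e=0$ for all $x\in U_q(\bb^+)$.
\end{Lem}
\begin{proof}
We may assume that $a$ is homogeneous and $x=E_r$. As $z$ has weight $0$,
\[
(az^k)\lhd E_r=(a\lhd E_r)z^k+\sum_{i+j=k-1}(a\lhd L_{\alpha_r}^{-1})z^i(z\lhd E_r)z^j.
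\]
We have $ae=0$, and $(z\lhd E_r)e\in\HH_0(\alpha_r)=0$. So we can replace $z^i$ and $z^j$ by $z^i-e$ and $z^j-e$, and by \eqref{powers} the sum has norm $O(k2^{-k})$. Thus $az^k\to0$ and $(az^k)\lhd E_r\to(a\lhd E_r)e$ in norm. By invariance of $\varphi$, for all $b\in A$,
\[
\varphi\big(b(a\lhd E_r)e\big)=\lim_k\varphi\big((b\lhd S(E_r))az^k\big)=0.
\]
Since $\varphi$ is faithful, $(a\lhd E_r)e=0$.
\end{proof}

\begin{Lem}
There are $\eps\in\R^I$ and a $^*$-representation of $U^\eps$ on $\HH$, with weight spaces $\HH_0(\beta)$, such that $A\to\End(\HH)$ is equivariant and injective.
\end{Lem}
\begin{proof}
By Lemma~\ref{stable}, $x(ae)=(a\lhd S^{-1}(x))e$ defines a representation of $U_q(\bb^+)$ with the stated weight spaces. The module algebra property of $A$ gives \eqref{cov} for $a\in A$ and $x\in U_q(\bb^+)$. Let $F_r$ act by the adjoint of $E_r$. Taking adjoints, we get the Serre relations for the $F_r$ and the second formula in \eqref{ad}.

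Thus \eqref{cov} holds for all $x$ in the Hopf algebra obtained from $U$ by omitting the relations for $[E_r,F_s]$. In that Hopf algebra the element
\[
C_{rs}=[E_r,F_s]+\delta_{rs}\frac{L_{\alpha_r}^{-2}}{q_r-q_r^{-1}}
\]
satisfies
\[
\Delta(C_{rs})=C_{rs}\otimes L_{\alpha_r+\alpha_s}+L_{\alpha_r+\alpha_s}^{-1}\otimes\Big([E_r,F_s]-\delta_{rs}\frac{L_{\alpha_r}^2-L_{\alpha_r}^{-2}}{q_r-q_r^{-1}}\Big).
\]
The expression in parentheses acts on $A$ by zero. So \eqref{cov} says that $C_{rs}L_{\alpha_r+\alpha_s}^{-1}$ commutes with $A$, and is therefore a scalar. For $r\ne s$ it has nonzero weight, so it vanishes. For $r=s$ it is self-adjoint, and we write it as $\eps_r/(q_r-q_r^{-1})$ with $\eps_r\in\R$. These are the remaining relations of $U^\eps$.

The kernel of $A\to\End(\HH)$ is a proper invariant ideal, hence zero.
\end{proof}

It remains to identify $\HH$ and $\eps$. For $X_\lambda=(V,p)$, the space $\HH_\lambda=p(\HH\otimes V)$ is a unitary $U^\eps$-module with weight spaces $\HH_\lambda(\beta)$. If $T\colon X_{n\rho}\to X_\lambda\otimes V_{n\rho-\beta}$ is a nonzero morphism, then $T^*T$ is a positive multiple of $p_n$. So $T(e\otimes h_{n\rho})$ is a nonzero vector annihilated by all $E_r$. By Lemma~\ref{singular}, the map
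\[
T\mapsto(1\otimes h_{n\rho-\beta}^*)T(e\otimes h_{n\rho})\in\HH_\lambda(\beta)
\]
is injective. Together with Lemma~\ref{minimal} this gives
\[
D\ch\HH_\lambda=\chi_\lambda\qquad(\lambda\in\Lambda).
\]

The vector $e$ generates a unitary module of highest weight $0$, so $\eps$ is admissible by part 1). Write $\Lambda_\eps$ and $\bullet$ for the set of labels and the shifted action attached to $(R_\eps,\xi_\eps)$. Each $\HH_\lambda$ is unitary with weights bounded above, so it is a direct sum of unitarizable modules $H_\mu$, $\mu\in P$. By part 1) and rescaling, these $\mu$ lie in $\Lambda_\eps$. By Lemma~\ref{char}, $\chi_\lambda$ is therefore antisymmetric for the action $\bullet$, and its coefficients on $\Lambda_\eps$ are non-negative.

Let $\alpha\in R_\eps$. Antisymmetry gives $s_\alpha\bullet\lambda\in W_\Sigma\cdot\lambda$ for all $\lambda\in P^+$. As $P^+$ is Zariski dense, there is a single $w\in W_\Sigma$ with $s_\alpha\bullet\lambda=w\cdot\lambda$ for all $\lambda$. Hence $s_\alpha=w$, so $\alpha\in\Sigma$, and $(\xi_\eps,\alpha^\vee)=(\xi,\alpha^\vee)$.

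If a simple root $\beta$ of $\Sigma^+$ were not in $R_\eps$, then $s_\beta\cdot0$ would lie in $\Lambda_\eps$. But its coefficient in $\chi_0$ is $-1$. Therefore $R_\eps=\Sigma$, and $(\K_\eps,Y_\eps)$ is equivalent to $(\K,Y)$.

Comparing characters, we now get $\HH=H_0$. So $A\subseteq\End(H_0)_\fin=A_\eps$. For every $V$, both $\Mor_A(\C,V)$ and $\Mor_{A_\eps}(\C,V)$ have dimension $N_V(0,0)$. Hence $A=A_\eps$, which proves part 3).

\subsection{Proof of the theorem: quotients and isomorphisms}

The argument for part 4) is similar to those in \cite{DeC1,DeC2}. The elements $\Phi(L_{-4\omega})$, $\omega\in P^+$, are self-adjoint and commute. Take a character of the C$^*$-algebra they generate at which the norm of $\Phi(L_{-4\rho})$ is attained, and extend it to a state on $\mathbf A$. Its GNS vector $v$ satisfies $\Phi(L_{-4\omega})v=c_\omega v$ for a character $c\colon P\to\R^\times$. Replacing $\Phi$ by $\Phi\vartheta_{c^{-1}}$ and $\eps$ by $c^{-1}\eps$, we may assume that $c=1$ and $\|\Phi(L_{-4\rho})\|=1$.

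If $a\in A$ has weight $\beta$, then $\Phi(L_{-4\omega})av=q^{-2(\omega,\beta)}av$. So $Av$ is graded by weights, and $av=0$ when $(\rho,\beta)>0$. The representation on $Av$ extends to the localization $U'$ of $U^\eps_\fin$ at $L_{-4\rho}$. By Proposition~\ref{known}(1) and the triangular decomposition, $U^\eps=\bigoplus_{\omega\in P/4P}U'L_\omega$. So we can extend it further to a $^*$-representation of $U^\eps$, letting $L_\omega$ act through the grading. By \eqref{gen}, $E_rv=0$. Hence $Av\cong H_0$, and $\eps$ is admissible. The resulting surjection $A\to A_\eps$ is equivariant, so it is an isomorphism. This proves part 4).

\begin{Lem}\label{iso}
Let $\eps$ and $\eps'$ be admissible. Then $A_{\eps'}\cong A_\eps$ if and only if there is a character $c\colon P\to\R^\times$ with $\eps'=c\eps$ and
\begin{equation}\label{central}
\sum_{w\in W}t'_{\omega-w\omega}=c_\omega\sum_{w\in W}t_{\omega-w\omega}\qquad(\omega\in P^+).
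\end{equation}
In this case $\vartheta_c$ induces an isomorphism.
\end{Lem}
\begin{proof}
Condition \eqref{central} says that $\Psi'$ and $\Psi\vartheta_c$ agree on the center. By part 2), they then have the same kernel on $U^{\eps'}_\fin$.

Conversely, identify $A_{\eps'}$ with $A_\eps$. For $\omega\in P^+$, the operator $k'_{-4\omega}k_{4\omega}$ on $H_0^\eps$ has weight $0$ and commutes with $A_\eps$. So it is a scalar $c_\omega$, which is real and nonzero, and $c$ extends to a character of $P$. With $\ell=L_{\alpha_r-4\omega_r}$, we have in $U^\eps$
\[
q_r^{-1}(E_r\ell)(F_r\ell)-q_r(F_r\ell)(E_r\ell)=\frac{\eps_rL_{-4(2\omega_r-\alpha_r)}-L_{-8\omega_r}}{q_r-q_r^{-1}},
\]
where $2\omega_r-\alpha_r\in P^+$. By \eqref{gen}, the left hand side is a quadratic expression in $L_{-4\omega_r}\lhd E_r$ and $L_{-4\omega_r}\lhd F_r$. Comparing the images of this identity for $\eps$ and for $\eps'$ gives $\eps_r'=c_{\alpha_r}\eps_r$. Now $\Psi'$ and $\Psi\vartheta_c$ agree on the $L_{-4\omega}$, hence on $U^{\eps'}_\fin$, and \eqref{central} follows.
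\end{proof}

If $\eps'=c\eps$, then $J=J'$. If moreover \eqref{central} holds, linear independence of characters gives $w\in W$ with $c_\omega t_{\omega-w\omega}=1$ for all $\omega\in P^+$. Then $\rho-w\rho\in Q_J$, so $w\in W_J$, and the identity extends to all $\omega\in P$. Hence $t'_\gamma=c_\gamma t_\gamma=t_{w\gamma}$ for $\gamma\in Q_J$.

Conversely, given $w$ as in part 5), put $c_\omega=t_{\omega-w\omega}^{-1}$. Then $\eps'=c\eps$, and $t'_{\omega-u\omega}=c_\omega t_{\omega-wu\omega}$ for all $u\in W$ and $\omega\in P^+$, both sides being zero unless $\omega-u\omega\in Q_J$. Summing over $u$ gives \eqref{central}. This proves part 5), and with it Theorem~\ref{main}.

\begin{Rem}\label{sharp}
In part 3) it is not enough to assume that $A$ is isomorphic to $\Pol(\G_q/\K_{\SSS,q})$ as a $U$-module. Let $B=A_\eps$ for $\G=\SU(2)$ and $t_\alpha=-1$, and put $k=\Psi(L_{-4\omega})$, with $\omega$ the fundamental weight. By Lemma~\ref{iso}, $B$ has an involutive automorphism with $k\mapsto-k$. For the resulting $\Z/2\Z$-grading, form the graded tensor product $A=B\hat\otimes B$. This is a quantum homogeneous space of $\SU_q(2)\times\SU_q(2)$ with the multiplicities of the full flag manifold.

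Suppose that $A\cong A_{\eps'}$. The nonzero element $k'_{-4\omega_1}$ is invariant under the second factor, so it lies in $B\hat\otimes1$. As in the proof of Lemma~\ref{iso}, it is a multiple of $k\hat\otimes1$. So it anticommutes with $1\hat\otimes k$, and their product is nonzero. This is impossible, since $k'_{-4\omega_1}$ commutes with all elements of weight $0$.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{BGN} S. Bhattacharjee, O. Giselsson and S. Neshveyev, Cartan subproduct systems, arXiv:2512.17690.

\bibitem{Bo} F. Boca, Ergodic actions of compact matrix pseudogroups on C$^*$-algebras, \emph{Ast\'erisque} \textbf{232} (1995), 93--109.

\bibitem{BR} O. Bratteli and D. W. Robinson, Unbounded derivations of C$^*$-algebras, \emph{Comm. Math. Phys.} \textbf{42} (1975), 253--268.

\bibitem{DeC1} K. De Commer, Representation theory of quantized enveloping algebras with interpolating real structure, \emph{SIGMA} \textbf{9} (2013), 081, arXiv:1307.3642.

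\bibitem{DeC2} K. De Commer, Invariant quantum measure on $q$-deformed twisted adjoint orbits, arXiv:2001.11734.

\bibitem{DCMa} K. De Commer and M. Matassa, Quantum flag manifolds, quantum symmetric spaces and their associated universal $K$-matrices, \emph{Adv. Math.} \textbf{366} (2020), arXiv:1809.08471.

\bibitem{DCMo} K. De Commer and S. T. Moore, Representation theory of the reflection equation algebra I: A quantization of Sylvester's law of inertia, arXiv:2404.03640.

\bibitem{DCN} K. De Commer and S. Neshveyev, Quantum flag manifolds as quotients of degenerate quantized universal enveloping algebras, \emph{Transform. Groups} \textbf{20} (2015), 725--742, arXiv:1402.4249.

\bibitem{DCY} K. De Commer and M. Yamashita, Tannaka--Kre\u{\i}n duality for compact quantum homogeneous spaces. I. General theory, \emph{Theory Appl. Categ.} \textbf{28} (2013), 1099--1138.

\bibitem{DK} C. De Concini and V. G. Kac, Representations of quantum groups at roots of $1$, in: \emph{Operator algebras, unitary representations, enveloping algebras, and invariant theory}, Progr. Math. \textbf{92}, Birkh\"auser (1990), 471--506.

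\bibitem{Ho} M. Hoshino, Semisimple module categories with fusion rules of the compact flag manifold type, arXiv:2510.12057.

\bibitem{Ja} J. C. Jantzen, \emph{Moduln mit einem h\"ochsten Gewicht}, Lecture Notes in Math. \textbf{750}, Springer (1979).

\bibitem{KK} V. G. Kac and D. A. Kazhdan, Structure of representations with highest weight of infinite-dimensional Lie algebras, \emph{Adv. Math.} \textbf{34} (1979), 97--108.

\bibitem{Mu} A. Mudrov, Vector bundles on quantum conjugacy classes, arXiv:2201.04568.

\bibitem{NT} S. Neshveyev and L. Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es \textbf{20}, Soc. Math. France (2013).

\bibitem{Pod} P. Podle\'s, Quantum spheres, \emph{Lett. Math. Phys.} \textbf{14} (1987), 193--202.

\bibitem{St1} R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. \textbf{80} (1968).

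\bibitem{St2} R. Steinberg, On a theorem of Pittie, \emph{Topology} \textbf{14} (1975), 173--177.

\bibitem{To} R. Tomatsu, A characterization of right coideals of quotient type and its application to classification of Poisson boundaries, \emph{Comm. Math. Phys.} \textbf{275} (2007), 271--296.

\bibitem{Vo} D. A. Vogan, Unitarizability of certain series of representations, \emph{Ann. of Math.} \textbf{120} (1984), 141--187.

\end{thebibliography}

\end{document}
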